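\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sph}{\mathbf S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fst}{\mathfrak{st}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\p}{\partial}
\newcommand{\w}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Solvable Lie groups acting smoothly on every manifold of a given
dimension}
\author{Claude}
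\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected Lie group has an effective, compactly supported smooth action on
$\RR^n$ exactly when it is solvable and simply connected and acts effectively
on some $n$-manifold. An exponential solvable group with a nondegenerate
smooth action on one $n$-manifold has such an action on every $n$-manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

The local theory of transformation groups, which goes back to Lie, asks which
Lie algebras can be realized by vector fields in $n$ variables. It does not
tell us which $n$-manifolds carry such fields. For compact groups the topology
of the manifold matters a great deal: many manifolds have no circle action at
all.

We show that for simply connected solvable groups only the dimension matters.
For a Lie algebra $\fg$, let $\mu(\fg)$ be the least $n$ such that the
subalgebras of codimension $\le n$ have intersection $0$. Our main results, for
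a connected Lie group $G$ and $n\ge1$, are the following.

\begin{itemize}
\item \emph{$G$ has an effective smooth action supported in a coordinate ball
of an $n$-manifold if and only if $G$ is solvable and simply connected and
$\mu(\fg)\le n$} (Theorem \ref{th:main}).

\item \emph{If $G$ is exponential and $\fg$ has a nondegenerate action on some
$n$-manifold, then $G$ has a nondegenerate smooth action on every
$n$-manifold} (Theorem \ref{th:nondeg}).

\item \emph{Every $n$-manifold has an effective smooth action of the
triangular group $ST_\circ(n+1,\RR)$ with two open orbits whose union is
dense. The same holds for every simply connected solvable group of dimension
$n$} (Corollary \ref{th:two}).
\end{itemize}

\subsection{Background}

Our starting point is a construction of Hirsch \cite[Theorem 3.2 and Corollary
3.3]{H11}, announced in \cite{H10}. He calls a Lie group \emph{Lie
contractible} if a smooth path of endomorphisms joins the identity to the
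trivial endomorphism. Such groups are solvable and simply connected.

\begin{theorem}[\textsc{Hirsch}]\label{th:hirsch}
If a Lie contractible group acts smoothly on $\Sph^{n-1}$ with discrete
kernel, then it acts smoothly and effectively on every $n$-manifold, with
support in a coordinate ball.
\end{theorem}

He deduces that $ST_\circ(m,\RR)^k$ acts effectively on all $m$-manifolds, and
$\w{ST}(m,\CC)$ on all $2m$-manifolds. Theorem \ref{th:hirsch} has three
limitations. There are nilpotent groups that are not Lie contractible
\cite[Section 3]{H11}. The action on the sphere forces $\mu(\fg)\le n-1$, so
the least dimension in which the group could act is never reached. Finally, the
actions are degenerate. Section \ref{sec:compact} removes the first two
limitations and Section \ref{sec:nondeg} deals with the third.

More was known for surfaces. Turiel \cite{Turiel} proved that
$ST_\circ(3,\RR)$ acts effectively and analytically on every compact surface;
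Corollary \ref{th:two} is a smooth counterpart in all dimensions. Our general
theorem has no analytic version: the product of two Heisenberg algebras acts
effectively on every surface, but never analytically \cite{H10}.

Three ideas in our proofs come from earlier work. Grabowska and Grabowski
\cite{GG} put transitive solvable algebras of vector fields locally in a
weighted triangular form, and proved Lie's conjecture on their coefficients. We
need a global form with parameters, and derive it below. Reparametrizing a
collar so that actions can be glued smoothly is a device of Tsuboi
\cite{Tsuboi} and Parkhe \cite{Parkhe}. Cutting an action off by deforming it
along a collar is the method of Theorem \ref{th:hirsch}. The main new step is
Theorem \ref{th:disk}, which compactifies every simply connected homogeneous
space of a solvable group to a disk, with control at the boundary.

The necessity of solvability is a known consequence of Thurston's stability
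theorem \cite{Thurston}, which we use in the following form (see
\cite[Section 5]{H11}).

\begin{theorem}[\textsc{Thurston}]\label{th:thurston}
A smooth action of a connected semisimple Lie group on a connected manifold is
trivial if it has a fixed point at which the linearized action is trivial.
\end{theorem}

\subsection{Terminology}

Manifolds are smooth, connected and second countable, and may have boundary. A
\emph{disk} is a manifold diffeomorphic to a closed Euclidean ball of positive
dimension. A function or vector field is \emph{flat} at a point if its Taylor
series there is zero. Throughout, $n\ge1$.

Lie groups are real and connected. The Lie algebras of $G,H$ are $\fg,\fh$;
a prime denotes the commutator subgroup or ideal, and a tilde the universal
covering group. $ST(m,\RR)$ and $ST(m,\CC)$ are the groups of upper triangular
$m\times m$ matrices of determinant $1$, and $ST_\circ(m,\RR)$ is the identity
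component of the first.

An \emph{action} $\beta$ of $\fg$ on $M$ is a homomorphism $X\mapsto X^\beta$
into the smooth vector fields tangent to $\p M$. A smooth action of $G$ induces
the action $X^\beta_x=\frac{d}{dt}\big|_{t=0}\exp(-tX)x$ of $\fg$. An action of
$G$ or $\fg$ is \emph{effective} if it is injective as a homomorphism. It is
\emph{nondegenerate} if no nontrivial element acts trivially on a nonempty open
set.

We use these standard facts.
\begin{description}
\item[(F1)] If $G$ is simply connected, every action of $\fg$ by complete
vector fields is induced by a smooth action of $G$ \cite{Palais}.

\item[(F2)] A Lie group is homotopy equivalent to a maximal compact subgroup.
Hence it is simply connected if it contains no circle group.

\item[(F3)] If $G$ is solvable and simply connected, its connected Lie
subgroups are closed and simply connected \cite{Chevalley}, $G'$ is nilpotent,
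and $G/G'$ is a vector group.

\item[(F4)] For such a group, $\exp\colon\fg\to G$ is a diffeomorphism if and
only if no operator $\ad X$ has a nonzero purely imaginary eigenvalue
\cite{Dixmier}.
\end{description}
The groups in (F4) for which $\exp$ is a diffeomorphism are called
\emph{exponential}. They include $ST_\circ(m,\RR)$ and the simply connected
nilpotent groups, and their connected Lie subgroups are again exponential.

\section{Compactly supported actions}\label{sec:compact}

\begin{theorem}\label{th:main}
For a Lie group $G$ the following are equivalent.
\begin{description}
\item[(a)] On every $n$-manifold, $G$ has an effective smooth action with
compact support in a coordinate ball.

\item[(b)] On some $n$-manifold, $G$ has an effective smooth action whose
fixed point set has nonempty interior.

\item[(c)] $G$ is solvable and simply connected, and some $n$-manifold has an
effective action of $\fg$ or an effective continuous action of $G$.

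\item[(d)] $G$ is solvable and simply connected, and $\mu(\fg)\le n$.
\end{description}
\end{theorem}

The substance is that (d) implies (a). We write the action on a homogeneous
space in triangular form, extend it to a disk, and then deform the boundary
action to the trivial one.

\subsection{Triangular vector fields}

Let $0\le a\le m$ and $F=F_1\times\dots\times F_m$, where $F_j=\RR$ for
$j\le a$, and $F_j$ is $\RR$ or $\CC$ for $j>a$. The \emph{elementary
functions} of $v\in F_j$ are
\[
 v^re^{cv}\quad\text{if }j\le a,\qquad\qquad v^r\bar v^{\,r'}\quad\text{if }j>a,
\]
with $c\in\CC$ and integers $r,r'\ge0$. A vector field on $\RR^k\times F$,
$k\ge0$, is \emph{triangular} if it has the form
\begin{equation}\label{eq:tri}
\begin{aligned}
 \dot y&=0,\\
 \dot v_j&=\tau_j(y) &&(j\le a),\\
 \dot v_j&=\lambda_j(y)v_j+P_j(y,v_1,\dots,v_{j-1}) &&(j>a).
\end{aligned}
\end{equation}
Here $\tau_j,\lambda_j,P_j$ are smooth with values in $F_j$, and $P_j$ is a
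finite sum of terms $c(y)f_1(v_1)\cdots f_{j-1}(v_{j-1})$, where $c$ is a
smooth complex function and the $f_i$ are elementary. Triangular fields form a
real vector space. They are complete, since the equations can be solved one
after another.

We say that an action by triangular fields satisfies \emph{condition} (R) if
there are constants $\omega_j\in F_j$ $(j>a)$, with $\re\omega_j=1$, such that
$\lambda_j(y)\in\RR\omega_j$ for all $y$ and all fields of the action.

\begin{lemma}\label{th:form}
Let $G$ be solvable and simply connected, and let $\fh_y$ be subalgebras of
codimension $d$ depending smoothly on a point $y$ of a $k$-manifold. Let $H_y$
be the corresponding connected subgroups. After $y$ is restricted to a suitable
open ball, identified with $\RR^k$, there is an action of $\fg$ by triangular
fields on a space $\RR^k\times F$ such that each $\{y\}\times F$ is isomorphic
to $G/H_y$ as a smooth $G$-space.

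Condition {\rm(R)} holds in each of the following cases:
\begin{description}
\item[(i)] $G$ is exponential;
\item[(ii)] $\fh_y=\fh$ is constant, and no element of $\fh$ has a nonzero
purely imaginary eigenvalue on $\fg/\fh$.
\end{description}
\end{lemma}

\begin{proof}
For a fixed subspace $L\subset\fg$ the function $\dim(\fh_y+L)$ is lower
semicontinuous, so it is constant on some open subset of any nonempty open set.
We may therefore assume that the ideal $\fk=\fh_y+\fg'$ has constant
codimension $a$. Choose ideals of $\fg$
\[
 \fg'=\fn_{a+1}\supset\fn_{a+2}\supset\dots\supset\fn_{m+1}=0
\]
whose successive quotients are irreducible $\fg$-modules. By Lie's theorem
$\fn_j/\fn_{j+1}$ can be identified with $\RR$ or $\CC$ so that $X\in\fg$ acts
as multiplication by a scalar $\rho_j(X)$. The linear forms $\rho_j$ vanish on
$\fg'$, so
\begin{equation}\label{eq:central}
 [\fg',\fn_j]\subset\fn_{j+1}.
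\end{equation}
We may assume that the subalgebras $\fk_j=\fh_y+\fn_j$ also have constant
dimensions. For one value of $y$, choose a basis $X_1,\dots,X_a$ of a
complement to $\fk$ in $\fg$, and a complement $F_j\subset\fn_j$ to $\fk_{j+1}$
in $\fk_j$ for each $j>a$. These remain complements for $y$ in a small ball,
which we identify with $\RR^k$. The decomposition
\[
 \fg=\RR X_1\oplus\dots\oplus\RR X_a\oplus F_{a+1}\oplus\dots\oplus F_m\oplus\fh_y
\]
gives projections $\pi_j\colon\fg\to F_j$ $(j>a)$ that are smooth in $y$ and
vanish on $\fk_{j+1}$.

By (\ref{eq:central}), $\fn_j\cap\fk_{j+1}$ is invariant under $\fk$. If $F_j$
maps onto $\fn_j/\fn_{j+1}$, we use this map to identify it with $\RR$ or
$\CC$. If $\dim F_j=1$ and $\fn_j/\fn_{j+1}=\CC$, then $\fk$ preserves a real
line in $\CC$, so $\rho_j$ is real on $\fk$; we identify $F_j$ with $\RR$.
Factors $F_j=0$ will be discarded at the end. In all cases
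\begin{equation}\label{eq:root}
 \pi_j[Y,v]=\rho_j(Y)v\qquad(Y\in\fk,\ v\in F_j).
\end{equation}

Let $F=\RR^a\times F_{a+1}\times\dots\times F_m$, and put
\[
 \sigma=\exp(v_1X_1)\cdots\exp(v_aX_a),\qquad
 \kappa_j=\exp(v_{a+1})\cdots\exp(v_{j-1}),\qquad \kappa=\kappa_{m+1}.
\]
Define $f_y\colon F\to G/H_y$ by $f_y(v)=\sigma\kappa H_y$. Its differential
takes $\dot v$ to the initial velocity of $\exp(tX)f_y(v)$ if and only if
\begin{equation}\label{eq:lift}
 \kappa^{-1}\dot\kappa\equiv\Ad(\kappa^{-1})Y \pmod{\fh_y},
 \qquad\text{where } Y=\Ad(\sigma^{-1})X-\sigma^{-1}\dot\sigma .
\end{equation}
Since $G$ acts trivially on $\fg/\fg'$, we have
$Y\equiv X-\sum_{i\le a}\dot v_iX_i$ modulo $\fg'$. Thus (\ref{eq:lift}), read
modulo $\fk$, determines $\dot v_i=\tau_i(y)$ for $i\le a$. With these values
$Y$ lies in $\fk$, and $\rho_j(Y)$ does not depend on $v$. The entries of
$e^{-v_i\ad X_i}$ are linear combinations of elementary functions. Hence the
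coordinates of $Y$ in a fixed basis of $\fg$ are sums of terms
$c(y)f_1(v_1)\cdots f_a(v_a)$ with elementary $f_i$.

By (\ref{eq:central}) we have, modulo $\fn_{j+1}$,
\[
 \kappa^{-1}\dot\kappa\equiv\kappa_j^{-1}\dot\kappa_j+\dot v_j,\qquad
 \Ad(\kappa^{-1})Y\equiv\Ad(\kappa_j^{-1})Y+[Y,v_j].
\]
In view of (\ref{eq:root}), the rest of (\ref{eq:lift}) is therefore equivalent
to
\[
 \dot v_j=\rho_j(Y)v_j+\pi_j\bigl(\Ad(\kappa_j^{-1})Y-\kappa_j^{-1}\dot\kappa_j\bigr)
 \qquad(j>a).
\]
Elements of $\fg'$ act nilpotently on $\fg$, so the last term is a real
polynomial in $Y$ and in the $v_i,\dot v_i$ with $a<i<j$, with coefficients
smooth in $y$. By induction on $j$, equation (\ref{eq:lift}) has a unique
solution, and it is a triangular field. Let $X^\beta$ be its negative.

As (\ref{eq:lift}) is solvable for every $X$ and $\dim F=d$, the map $f_y$ is a
local diffeomorphism. On $\{y\}\times F$, $\beta$ is the pullback of the action
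of $\fg$ on $G/H_y$. Hence $\beta$ is an action, and by (F1) it integrates to an
action of $G$ for which $f_y$ is equivariant. All orbits in $\{y\}\times F$ are
open, so there is only one, and $f_y$ is a covering. It is a diffeomorphism
because $G/H_y$ is simply connected.

Finally, $\lambda_j(y)\in\rho_j(\fk)=\rho_j(\fh_y)$. If $F_j=\RR$ take
$\omega_j=1$. Suppose $F_j=\CC$. The number $\rho_j(X)$ is an eigenvalue of
$\ad X$, and for $X\in\fh_y$ it is an eigenvalue on the subquotient
$\fk_j/\fk_{j+1}$ of $\fg/\fh_y$. So $\rho_j(\fg)$ in case (i), and
$\rho_j(\fh)$ in case (ii), is a real subspace of $\CC$ meeting the imaginary
axis only at $0$. Such a subspace lies in a line $\RR\omega_j$ with
$\re\omega_j=1$.
\end{proof}

The next lemma takes the place of Lie contractibility: we deform the action and
leave the group alone.

\begin{lemma}\label{th:deform}
Let $\beta$ be an action of $\fg$ by triangular fields. There are a finite
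dimensional space $\mathcal T$ of triangular fields and a smooth path of
actions $\beta_t\colon\fg\to\mathcal T$, with $\beta_t=\beta$ for $t\le0$ and
$\beta_t=0$ for $t\ge1$.
\end{lemma}

\begin{proof}
Let the integer $b\ge0$ bound the degrees of all the $P_j$ in the variables
$v_i,\bar v_i$ $(i>a)$, and put $w_j=(b+1)^j$. For $\epsilon>0$ let
$\gamma_\epsilon$ be the image of $\beta$ under the diffeomorphism that
multiplies $v_j$ by $\epsilon^{w_j}$ for each $j>a$. This leaves $\tau_j$ and
$\lambda_j$ unchanged. It multiplies each term of $P_j$ by an integral power of
$\epsilon$ with exponent at least $w_j-bw_{j-1}>0$. Thus $\gamma_\epsilon$ is a
polynomial in $\epsilon$, and its value $\gamma_0$ is an action in which all
$P_j$ vanish. The fields of $\gamma_0$ commute, so $\gamma_0$ vanishes on
$\fg'$ and $c\gamma_0$ is an action for every real $c$. Let $\epsilon$ and then
$c$ decrease from $1$ to $0$, by smooth parametrizations that are constant near
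their endpoints.
\end{proof}

\subsection{Compactification}

A \emph{collared disk} is a disk $D$ with a germ of collar coordinates
$(q,u)\in\p D\times[0,\delta)$. This germ is determined by the germ of the
inward field $\p_u$ along $\p D$. A smooth function or vector field on $D$ is
\emph{cylindrical} if near $\p D$ it is the sum of a function $f_0(q)$,
respectively a field $(Z_0(q),0)$, and a term that is flat along $\p D$.
Equivalently, its $u$-derivative is flat along $\p D$, and so, for a vector
field, is its $u$-component.

Cylindrical functions form a ring, and cylindrical fields form a module over
it. When two manifolds are glued by means of their collars, cylindrical fields
with the same boundary values fit together to a smooth field.

\begin{lemma}\label{th:corner}
The product of collared disks $D$ and $D'$ can be made into a collared disk,
with the product smooth structure outside $\p D\times\p D'$, so that
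cylindrical functions and fields on either factor lift to cylindrical ones. If
$(q,q')\in\p D\times\p D'$, a cylindrical field that is flat at $q$ or at $q'$
lifts to a field flat at $(q,q')$.
\end{lemma}

\begin{proof}
Near the corner $\p D\times\p D'$ write
$(u,u')=(r\cos\vartheta,r\sin\vartheta)$. Choose a diffeomorphism
$\gamma\colon[0,\pi/2]\to[0,\pi]$ equal to $\vartheta$ near $0$ and to
$\vartheta+\pi/2$ near $\pi/2$. Define the smooth structure near the corner by
the coordinates $q$, $q'$ and
\[
 (\xi,\eta)=(r\cos\gamma(\vartheta),\,r\sin\gamma(\vartheta)),\qquad\eta\ge0 .
\]
This is the usual straightening of the angle. Up to diffeomorphism its result
does not depend on the collars or on $\gamma$, and it turns a product of disks
into a disk (see \cite[Chapter 2]{Wall}).

Near a boundary point with $\xi>0$ we have $(\xi,\eta)=(u,u')$, and near one
with $\xi<0$ we have $(\xi,\eta)=(-u',u)$. So the germ of $\p_\eta$ agrees with
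those of $\p_{u'}$ and $\p_u$ on the two open faces, and together they define a
collar.

Let $Z$ be a cylindrical field on $D$. Near the corner its lift is $Z_0(q)+W$,
where all derivatives of $W$ in the old coordinates are $O(u^N)$, hence
$O(r^N)$, for every $N$. The change from $(u,u')$ to $(\xi,\eta)$ and its
inverse are homogeneous of degree $1$, so their derivatives of order $l$ are
$O(r^{1-l})$. Thus the same estimates hold for $W$ in the new coordinates, and
$W$ is smooth, and flat along the corner. This proves that the lift is smooth,
and gives the statement on flatness. The lift is clearly cylindrical along the
open faces. These are dense in the boundary, so it is cylindrical by
continuity. Functions, and the factor $D'$, are treated in the same way.
\end{proof}

Let $B$ be the open unit ball of $\RR^k$, a single point if $k=0$.

\begin{theorem}\label{th:disk}
Let $\mathcal T$ be a finite dimensional space of triangular fields on
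$\RR^k\times F$, where $k+\dim F\ge1$. Choose $\omega_j\in F_j$ $(j>a)$ with
$\re\omega_j=1$. Then $B\times F$ can be identified with the interior of a
collared disk $D$ in such a way that every $Z\in\mathcal T$ extends to a
cylindrical field on $D$. Moreover there is a point $p\in\p D$ at which every
$Z\in\mathcal T$ satisfying $\lambda_j(y)\in\RR\omega_j$ for all $j,y$ is flat.
\end{theorem}

\begin{proof}
\emph{Step 1: the factors.} On $F_j\setminus\{0\}$ use coordinates
$(s,\theta)$, with $\theta\in F_j$ of modulus $1$, given by
\[
 z=s\theta,\ s>0\quad(j\le a),\qquad\qquad z=e^{\omega_js}\theta\quad(j>a).
\]
Compactify $F_j$ to a collared disk $D_j$ by taking $\theta$ and $u=1/\log s$
as collar coordinates for large $s$. Then
\[
 \p_s=-u^2e^{-1/u}\,\p_u
\]
is flat along $\p D_j$. Say that a smooth function on $F_j$ has
\emph{exponential type} if for large $s$ it is a finite sum of terms
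$s^re^{cs}h(\theta)$, with $c\in\CC$ and $h$ smooth, and that it \emph{decays}
if all these $c$ have negative real part. Since $\p_u=-s(\log s)^2\p_s$, a
decaying function extends to a smooth function flat along $\p D_j$.

The \emph{basic fields} on $F_j$ are the following.
\begin{itemize}
\item The constant fields $\dot z=c$. For $j\le a$ they equal $\pm c\,\p_s$
near $\p D_j$. For $j>a$ the equation
$\omega_j\dot s+\dot\theta/\theta=c\bar\theta e^{-\omega_js}$ shows that their
$s$- and $\theta$-components decay.
\item For $j>a$, the field $E_j$ given by $\dot z=\omega_jz$. It equals $\p_s$.
\item If $F_j=\CC$, the field $J_j$ given by $\dot z=\sqrt{-1}\,z$. It rotates
$\theta$ and preserves $s$.
\end{itemize}
All are cylindrical on $D_j$, and all but $J_j$ are flat along $\p D_j$. Fix a
smooth real function $\ell_j$ on $F_j$ equal to $s$ for large $s$. The
derivative of $\ell_j$ along a basic field is locally constant near $\p D_j$ or
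decays, so it is cylindrical.

If $k>0$, compactify $B$ to a collared disk $D_0$ with collar coordinates
$y/|y|$ and $u$, where $|y|=1-e^{-1/u}$. Every smooth function on $\RR^k$ gives
a cylindrical function on $D_0$. If $k=0$ this factor is omitted. Let
$\mathcal A$ be the ring of complex functions of $(y,z)\in B\times F$ generated
by the cylindrical functions of the separate factors. It is closed under
conjugation.

\smallskip
\emph{Step 2: a change of variables.} Put $\phi_j=\sum_{i<j}\ell_i(z_i)$. For
any real constants $N_j$ the formulas
\[
 v_j=z_j\quad(j\le a),\qquad\qquad v_j=e^{N_j\omega_j\phi_j}z_j\quad(j>a)
\]
define a diffeomorphism of $F$, since they can be solved successively for the
$z_j$. If $Z$ is the field (\ref{eq:tri}), then for $j>a$
\begin{equation}\label{eq:new}
 \dot z_j=\bigl(\lambda_j(y)-N_j\omega_j\,Z\phi_j\bigr)z_j+Q_j,\qquad
 Q_j=P_j\prod_{i<j}e^{-N_j\omega_j\ell_i(z_i)} .
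\end{equation}
We choose the $N_j$ in increasing order of $j$. When the earlier ones are
fixed, each term of $P_j$ takes the form $c(y)\prod_{i<j}g_i(z_i)$, where the
$g_i$ have exponential type and do not involve $N_j$. Only finitely many terms
occur for a basis of $\mathcal T$. So for $N_j$ large, all the functions
$g_ie^{-N_j\omega_j\ell_i}$ decay. With this choice $Q_j\in\mathcal A$ for every
$Z\in\mathcal T$.

\smallskip
\emph{Step 3: extension.} We claim that in the coordinates $(y,z)$, the
$j$th component $Z_j$ of $Z\in\mathcal T$ is a combination of basic fields of
$F_j$ with real coefficients in $\mathcal A$. This is clear for $j\le a$. Let
$j>a$ and assume it for $i<j$. Then $Z\phi_j=\sum_{i<j}Z_i\ell_i$ belongs to
$\mathcal A$ by Step 1. Write $\lambda_j=\lambda_j'\omega_j+\sqrt{-1}\,\lambda_j''$
with $\lambda'_j,\lambda''_j$ real. By (\ref{eq:new}), $Z_j$ is the sum of
\[
 (\lambda_j'-N_j\,Z\phi_j)E_j+\lambda_j''J_j
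\]
and of constant fields multiplied by the real and imaginary parts of $Q_j$. The
term in $J_j$ is absent if $F_j=\RR$. This proves the claim.

Make $D=D_0\times\dots\times D_m$ into a collared disk by repeated use of Lemma
\ref{th:corner}, and let $p$ be a point all of whose coordinates are boundary
points. The elements of $\mathcal A$ and the basic fields are cylindrical on
$D$, hence so is $Z$. The basic fields other than the $J_j$ are flat at $p$.
If $\lambda_j(y)\in\RR\omega_j$ for all $j,y$, then all $\lambda_j''$ vanish,
and $Z$ is flat at $p$.
\end{proof}

\subsection{Construction of the actions}

\begin{theorem}\label{th:orbit}
Let $G$ be solvable and simply connected, and let $H$ be a connected Lie
subgroup of codimension $d\le n$. There is a compactly supported smooth action
of $G$ on $\RR^n$ with an invariant open set isomorphic to
$\RR^{n-d}\times G/H$, the action on the first factor being trivial.
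\end{theorem}

\begin{proof}
Apply Lemma \ref{th:form} to the constant family $\fh$, with $k=n-d$. Take
$\beta_t$ and $\mathcal T$ from Lemma \ref{th:deform}, and then $D$ from
Theorem \ref{th:disk}. By continuity each $\beta_t$ extends to an action on $D$
by cylindrical fields. Extension is linear and $\mathcal T$ is finite
dimensional, so these actions depend smoothly on $t$.

Attach $\p D\times[0,\infty)$ to $D$ by means of the collar. The result is
diffeomorphic to $\RR^n$. Let $X\in\fg$ act on $D$ by $X^\beta$, and on
$\p D\times[0,\infty)$ by the field $(q,t)\mapsto(X^{\beta_t}_q,0)$. Because
$\beta_t=\beta$ for $t\le0$, the second field is cylindrical and has the same
boundary values as the first. We obtain an action of $\fg$ by smooth fields
that vanish for $t\ge1$, and (F1) integrates it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Clearly (a) implies (b).

Assume (b). A Levi subgroup of $G$ acts trivially by Theorem
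\ref{th:thurston}, so $G$ is solvable. A circle subgroup would preserve a
Riemannian metric, and an isometry that is the identity on a nonempty open set
is the identity. So there is no circle subgroup, and (c) follows from (F2).

Assume (c). For an action of $\fg$ the isotropy subalgebras have codimension
$\le n$, and their intersection is the kernel. For a continuous action of $G$
on $M$, each stabilizer $G_x$ is closed and $G/G_x$ injects continuously into
$M$. So $\codim\fg_x\le n$ by invariance of domain, and $\bigcap_x\fg_x$ is the
Lie algebra of the kernel. In both cases (d) holds.

Assume (d). Choose finitely many subalgebras $\fh_1,\dots,\fh_r$ of codimension
$\le n$ with intersection $0$. We may include among them hyperplanes containing
$\fg'$ whose intersection is $\fg'$. Since $G/G'$ is a vector group, it follows
that $\bigcap H_i\subset G'$. The group $H_i/(H_i\cap G')$ is a connected Lie
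subgroup of $G/G'$, hence simply connected. Therefore $H_i\cap G'$ is connected,
and equals $\exp(\fh_i\cap\fg')$. As $\exp$ is injective on $\fg'$, the group
$\bigcap H_i$ is trivial.

Now take $r$ disjoint open balls inside a coordinate ball. Let $G$ act on the
$i$th as in Theorem \ref{th:orbit} with $H=H_i$, and trivially outside their
union. Every $G/H_i$ occurs as an orbit, so the action is effective.
\end{proof}

For the groups considered in \cite{H11} we can now give the exact dimensions.

\begin{corollary}\label{th:ST}
Let $m\ge2$ and $k\ge1$. The group $ST_\circ(m,\RR)^k$ acts smoothly and
effectively on every $n$-manifold if $n\ge m-1$, and on no $n$-manifold
otherwise. The same is true of $\w{ST}(m,\CC)^k$ with the bound $n\ge2m-2$.%
\footnote{The action of $\fst(n+1,\RR)^k$ on $n$-manifolds is asserted in an
example of \cite{H10} as a consequence of Theorem \ref{th:hirsch}. That theorem
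does not apply, since this algebra has no effective action on $\Sph^{n-1}$.}
\end{corollary}

\begin{proof}
The definition gives $\mu(\fg^k)=\mu(\fg)$, and the actions on projective space
give $\mu(\fst(m,\RR))\le m-1$ and $\mu(\fst(m,\CC))\le2m-2$. By Theorem
\ref{th:main} it remains to prove the opposite inequalities. All dimensions
below are real; put $e=1$ for $\RR$ and $e=2$ for $\CC$.

Let $\fa$ consist of the strictly upper triangular matrices that vanish outside
the first row and last column. It is a Heisenberg algebra of dimension
$e(2m-3)$, whose center $\fz$ is given by the upper right entry. Some subalgebra
$\fh$ of codimension $\le\mu(\fg)$ does not contain $\fz$. For any subalgebra
$\fh\not\supset\fz$, choose a nonzero real linear form $f$ on $\fz$ vanishing on
$\fh\cap\fz$. Then $f([\cdot,\cdot])$ is a symplectic form on $\fa/\fz$, and the
image of $\fh\cap\fa$ is isotropic. Hence
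$\dim(\fh\cap\fa)\le e(m-2)+\dim(\fh\cap\fz)$, and
\begin{equation}\label{eq:codim}
 \codim\fh\ \ge\ e(m-1)-\dim(\fh\cap\fz)+\codim(\fh+\fa).
\end{equation}
If $\fh\cap\fz=0$ we are done. Otherwise $e=2$ and $\fh\cap\fz$ is a real line.
An element $X$ acts on $\fz$ by the scalar $\rho(X)=X_{11}-X_{mm}$, which must
then be real on $\fh+\fa$. So $\codim(\fh+\fa)\ge1$, and again
$\codim\fh\ge e(m-1)$.
\end{proof}

\section{Nondegenerate actions}\label{sec:nondeg}

The actions just constructed are trivial outside a ball. The flat point of
Theorem \ref{th:disk} lets us spread an action over the whole manifold instead.

\begin{theorem}\label{th:dense}
Let $G$ be solvable and simply connected, and let $H$ be a connected Lie
subgroup of codimension $d\le n$. Assume that no element of $\fh$ has a nonzero
purely imaginary eigenvalue on $\fg/\fh$. Then every $n$-manifold has a smooth
action of $G$ with a dense invariant open set isomorphic to two disjoint copies
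of $\RR^{n-d}\times G/H$.
\end{theorem}

\begin{theorem}\label{th:nondeg}
Let $G$ be exponential. If $\fg$ has a nondegenerate action on some
$n$-manifold, then $G$ has a nondegenerate smooth action on every $n$-manifold.
\end{theorem}

Both proofs pass from the sphere to an arbitrary manifold by the following
lemma.

\begin{lemma}\label{th:spread}
Let $\mathcal Z$ be a finite set of smooth vector fields on $\Sph^n$ that are
flat at $p$, and let $M$ be an $n$-manifold. There is a diffeomorphism from
$\Sph^n\setminus\{p\}$ onto a dense open set $U\subset M\setminus\p M$ such that
the image of each $Z\in\mathcal Z$, extended by zero, is smooth on $M$.
\end{lemma}

\begin{proof}
Give $M\setminus\p M$ a complete Riemannian metric, and let $U$ be the
complement of the cut locus of a point. It is open and dense, and is
diffeomorphic to a star-shaped open subset of $\RR^n$. So there is a
diffeomorphism $\iota\colon\RR^n\to U$.

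Let $(\chi_i)_{i\ge0}$ be a smooth partition of unity on $\RR^n$, with $\chi_i$
supported in $A_i=\{i-1\le|x|\le i+1\}$. Define the topology of the Fr\'echet
space of smooth vector fields on $M$ by increasing seminorms $\|\cdot\|_i$,
the $i$th involving derivatives of order $\le i$. There are numbers
$\epsilon_i>0$ such that, for a field $W$ on $\RR^n$,
\begin{equation}\label{eq:small}
 \|W\|_{C^i(A_i)}\le\epsilon_i
\end{equation}
implies $\|\iota_*(\chi_iW)\|_i\le2^{-i}$. If (\ref{eq:small}) holds for all
$i\ge2$, the series $\sum\iota_*(\chi_iW)$ converges to a smooth field on $M$,
equal to $\iota_*W$ on $U$ and to zero elsewhere.

Identify $\Sph^n\setminus\{p\}$ with $\RR^n$ by stereographic projection. By
flatness, all derivatives of $Z\in\mathcal Z$ are $O(|x|^{-N})$ for every $N$.
It suffices to find a diffeomorphism $\Psi$ of $\RR^n$ such that each
$\Psi^*Z$ satisfies (\ref{eq:small}) for $i\ge2$; then $\iota\circ\Psi^{-1}$
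has the required property.

Fix a smooth nonincreasing function $b$ equal to $1$ on $(-\infty,0]$ and to
$0$ on $[1,\infty)$. For positive numbers $c_l$ with sum $\le1$ put
\[
 \psi(r)=\sum_{l\ge1}c_l\,b(r-l),\qquad\Psi(x)=\frac{x}{\psi(|x|)} .
\]
The function $\psi$ is nonincreasing, is constant on $[0,1]$, and takes values
in $(0,1]$. Each of its derivatives has a bound independent of the $c_l$. Since
$(r/\psi)'\ge1/\psi\ge1$, the map $\Psi$ is a diffeomorphism and
$\|(D\Psi)^{-1}\|\le1$. On $A_i$ each derivative of $\Psi$ is bounded by a
constant times a power of $1/\psi(|x|)$. By the chain rule, the derivatives of
order $\le i$ of $\Psi^*Z=(D\Psi)^{-1}(Z\circ\Psi)$ at $x\in A_i$, $i\ge2$, are
bounded by
\[
 C_i\,\psi(|x|)^{-L_i}\max_{|\alpha|\le i}|\p^\alpha Z(\Psi(x))| ,
\]
where $C_i$ and $L_i$ do not depend on the $c_l$. Now
$|\Psi(x)|\ge1/\psi(|x|)$, so by the decay of $Z$ this is at most
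\[
 C_i'\,\psi(|x|)\le C_i'\sum_{l\ge i-1}c_l ,
\]
with $C_i'$ again independent of the $c_l$. If the $c_l$ decrease fast enough,
(\ref{eq:small}) follows for all $i\ge2$.
\end{proof}

\begin{lemma}\label{th:double}
Let $G$ be simply connected, and let $\fg$ act on $\RR^k\times F$ by triangular
fields satisfying {\rm(R)}, where $k+\dim F=n$. Then every $n$-manifold $M$ has
a smooth action of $G$ with a dense invariant open set isomorphic to two
disjoint copies of $B\times F$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:disk} the action on $B\times F$ extends to a collared disk
$D$, by cylindrical fields that are flat at a point $p\in\p D$. It therefore
extends to the double of $D$, which is diffeomorphic to $\Sph^n$, by smooth
fields flat at $p$. Apply Lemma \ref{th:spread} to the fields of a basis of
$\fg$. This gives an action of $\fg$ on $M$. Its fields are complete, since
they are complete on $U\cong\Sph^n\setminus\{p\}$ and vanish elsewhere. So (F1)
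applies. The interiors of the two copies of $D$ have dense union in $U$, and
hence in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}]
Combine Lemma \ref{th:form}(ii), for $k=n-d$, with Lemma \ref{th:double}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nondeg}]
Let $\alpha$ be a nondegenerate action of $\fg$ on an $n$-manifold $W$. We may
discard $\p W$. Take a point where the orbit dimension has its maximum $d$, and
through it a small open $(n-d)$-dimensional ball $\Sigma$ transverse to the
orbits. The isotropy subalgebras $\fh_y$, $y\in\Sigma$, form a smooth family of
codimension $d$. Lemma \ref{th:form}(i) gives an action $\beta$ satisfying (R)
on $\RR^{n-d}\times F$, where $\RR^{n-d}$ is identified with an open subset of
$\Sigma$. By Lemma \ref{th:double} it suffices to show that $G$ acts
nondegenerately on $B\times F$.

Suppose $g=\exp X$ is the identity on a nonempty open set $B'\times F'$.
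Stabilizers are conjugates of the $H_y$, hence connected. By (F4) a stabilizer
contains $\exp X$ only if its Lie algebra contains $X$. Thus $X^\beta$ vanishes
on $B'\times F'$. Being analytic in $v$, it vanishes on $B'\times F$. This says
that $X\in\Ad(h)\fh_y$ for all $h\in G$ and $y\in B'$.

Now consider the local action of $G$ on $W$ generated by $\alpha$. We have shown
that $X^\alpha$ vanishes at the points $hy$ with $y\in B'$ and $h$ near the
identity. By transversality these points cover a nonempty open set. Since
$\alpha$ is nondegenerate, $X=0$.
\end{proof}

\begin{corollary}\label{th:two}
Let $M$ be any $n$-manifold.
\begin{description}
\item[(a)] $ST_\circ(n+1,\RR)$ has a nondegenerate smooth action on $M$ with two
open orbits whose union is dense.
\item[(b)] Every simply connected solvable group $G$ of dimension $\le n$ has a
smooth action on $M$ that is free on a dense open set. If $\dim G=n$, this set
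consists of two orbits.
\end{description}
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:dense}. For (a) use the affine action on the open cell
$\RR^n$ of projective space, which is transitive, effective and analytic. Its
stabilizers are connected because $\RR^n$ is simply connected. For (b) take
$H$ trivial.
\end{proof}

\begin{example}
Epstein and Thurston \cite{ET} showed that a solvable Lie group acting
effectively on an $n$-manifold has derived length $\le n+1$, and $\le n$ if it
is nilpotent. No choice of the manifold improves these bounds:
\begin{itemize}
\item \emph{On every $n$-manifold, both bounds are attained by nondegenerate
smooth actions.}
\end{itemize}
Give $x_j$ the weight $2^{j-1}$ and $\p_j$ the weight $-2^{j-1}$. The monomial
fields of negative weight on $\RR^n$ span a finite dimensional nilpotent
algebra $\fn$. Its $i$th derived algebra contains every field $f\p_l$ of weight
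$\le-2^i$ such that $l>i$ and $f$ is a monomial in $x_{i+1},\dots,x_{l-1}$. This
follows by induction from the identity $f\p_l=[\p_i,\,x_if\p_l]$. In particular
the $(n-1)$st derived algebra contains $\p_n$. Adjoining
$\sum2^{j-1}x_j\p_j$ gives a solvable algebra with commutator ideal $\fn$, in
which every $\ad X$ has real spectrum. Theorem \ref{th:nondeg} applies to both
algebras.
\end{example}

\begin{example}
The hypotheses on eigenvalues in Theorems \ref{th:dense} and \ref{th:nondeg}
cannot be omitted. The algebra $\fg=\fst(3,\CC)$ acts transitively and
nondegenerately on $\CC^2$, and effectively on every $4$-manifold. However:
\begin{itemize}
\item \emph{A closed $4$-manifold with a nondegenerate action of $\fst(3,\CC)$
has a nontrivial circle action.}
\end{itemize}
In particular it cannot be hyperbolic \cite{CR}. We use the notation of the
proof of Corollary \ref{th:ST}; here $\fa=\fg'$. Put
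$T=\sqrt{-1}\diag(1,-2,1)$. The element $c=\exp(2\pi T)$ of $\w{ST}(3,\CC)$ lies
over the identity matrix, so it is central.

At a dense set of points the isotropy algebra $\fh$ does not contain $\fz$.
Since $\codim\fh\le4$, inequality (\ref{eq:codim}) and the lines after it show
that $\fh+\fg'$ contains every $X$ with $\rho(X)$ real. In particular it
contains $T$ and $\Delta=\diag(1,0,-1)$. Every matrix in $\Delta+\fg'$ is
conjugate to $\Delta$ by a unipotent triangular matrix. So a conjugate $\fh_1$
of $\fh$ contains $\Delta$, and $\fh_1+\fg'=\fh+\fg'$. As $\ad\Delta$ is zero on
the diagonal matrices and invertible on $\fg'$, the algebra $\fh_1$ contains
the diagonal parts of its elements. Hence $T\in\fh_1$. Because $c$ is central,
it fixes the given point. Thus $c$ acts trivially, and $T$ generates a
nontrivial periodic flow.
\end{example}

\section{Semisimple subgroups}

In most cases the condition on supports can be dropped from Theorem
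\ref{th:main}(a).

\begin{theorem}\label{th:every}
Assume that $G$ is solvable, or that $G$ has a faithful finite dimensional
representation, or that $n\le3$. Then $G$ acts smoothly and effectively on every
$n$-manifold if and only if it is solvable and simply connected and
$\mu(\fg)\le n$.
\end{theorem}

\begin{proof}
Sufficiency is part of Theorem \ref{th:main}. Conversely, suppose $G$ acts
effectively on every $n$-manifold. There is no nontrivial circle action on
$\RR$, nor on a closed aspherical manifold whose fundamental group has trivial
center \cite{CR}, such as a closed hyperbolic $n$-manifold. So $G$ contains no
circle and is simply connected. By Theorem \ref{th:main} it remains to prove
that $G$ is solvable. A nontrivial semisimple group with a faithful
representation has finite center, and so contains a circle. This leaves the case
$n\le3$.

If $G$ is not solvable, a Levi subgroup is noncompact, so $\fg$ contains
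$\fsl(2,\RR)$. Then $S=\w{SL}(2,\RR)$ acts nontrivially on every $n$-manifold.
For $n=2$ we combine Theorem \ref{th:thurston} with the index argument used for
analytic actions in \cite{Turiel,H10}. Let $S$ act nontrivially on a closed
surface, and let $K$ span $\mathfrak{so}(2)$, a maximal subalgebra. At a zero
of $K$ the isotropy algebra is $\RR K$ or $\fsl(2,\RR)$. In the first case the
tangent space is $\fsl(2,\RR)/\RR K$. In the second it is the standard
representation, by Theorem \ref{th:thurston}. In both cases $K$ has nonzero
imaginary eigenvalues, so the zero is isolated and has index $1$. The Euler
characteristic is therefore $\ge0$, which excludes the surface of genus two.

If $S$ acts trivially on the nonempty boundary of a manifold, its linearized
action at a boundary point is trivial on a hyperplane. It is then trivial by
semisimplicity, and Theorem \ref{th:thurston} shows that the whole action is
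trivial (compare \cite[Theorem 5.2]{H11}). So $S$ has no nontrivial action on
$[0,1]$ or on the handlebody of genus two. This settles $n=1$ and $n=3$.
\end{proof}

We do not know whether Theorem \ref{th:every} holds for all $G$ when $n\ge4$. By
its proof, it does unless $\w{SL}(2,\RR)$ acts smoothly and nontrivially on
every $n$-manifold. Continuous actions of this group exist on all manifolds
\cite{H10,H11}. The gluing used above shows that smooth ones are also
plentiful.

\begin{theorem}\label{th:book}
$\w{SL}(2,\RR)$ has an effective smooth action on every closed orientable
manifold $M$ of odd dimension $\ge3$.
\end{theorem}

\begin{proof}
By Alexander \cite{Alexander} in dimension $3$ and Quinn \cite{Quinn} in odd
dimensions $\ge5$, $M$ is an open book. That is, there are a compact manifold
$P$, not necessarily connected, and a diffeomorphism $\varphi$ of $P$ equal to
the identity near $\p P$, such that $M$ is obtained by gluing $D^2\times\p P$ to
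the mapping torus
\[
 T_\varphi=(\RR\times P)\big/\bigl((\theta+2\pi,x)\sim(\theta,\varphi(x))\bigr)
\]
along $\Sph^1\times\p P$. We may assume that $\varphi$ has infinite order: if it
does not, change it by an isotopy near an interior periodic point so that the
return map there has Jacobian of modulus $\ne1$.

In geodesic polar coordinates the Killing fields of the hyperbolic plane are
spanned by
\[
 \p_\theta,\qquad \cos\theta\,\p_s-\coth s\,\sin\theta\,\p_\theta,\qquad
 \sin\theta\,\p_s+\coth s\,\cos\theta\,\p_\theta .
\]
Compactify the plane to $D^2$ with collar coordinate $u=1/\log s$. Both $\p_s$
and $\coth s-1$ are flat along the boundary. So these fields are cylindrical,
with boundary values $\p_\theta$, $-\sin\theta\,\p_\theta$ and
$\cos\theta\,\p_\theta$. The last three formulas define an action of
$\fsl(2,\RR)$ on $T_\varphi$. It fits together with the action on the first
factor of $D^2\times\p P$, and by (F1) we get a smooth action of $\w{SL}(2,\RR)$
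on $M$.

The kernel is discrete, hence central. The center is generated by the element
that acts as the time $2\pi$ map of $\p_\theta$. On a fiber $P$ this map is
$\varphi$, which has infinite order. So the action is effective.
\end{proof}

\end{document}
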